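# A short proof of the critical Hardy–Sobolev inequalities of Filippas, Maz'ya and Tertikas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippas, Maz'ya and Tertikas proved that the sharp $L^p$ Hardy inequality for the distance to a submanifold of codimension $k<n$ can be improved by a critical Sobolev norm. We prove their theorem in full from one integration by parts, the convexity of $|\xi|^p$, and one application of the ordinary Sobolev inequality in $\mathbb R^n$. The idea is to let the multiplier in the usual proof of Hardy's inequality depend on the function being estimated. The same argument covers all $1<p<n$. Under the usual superharmonicity condition, it needs neither smoothness nor boundedness and gives a constant independent of the geometry.

## 1. Introduction

Let $K\subset\mathbb R^n$ be closed and nonempty, let $d(x)=\operatorname{dist}(x,K)$, and let $U\subset\mathbb R^n\setminus K$ be open. Throughout,
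$$
1<p<n,\qquad 1\le k<n,\qquad k\ne p,\qquad p<q\le p^*:=\frac{np}{n-p},\qquad H:=\frac{p-k}{p}.
$$
For $u$ compactly supported in $U$, put
$$
I(u)=\int|\nabla u|^p\,dx-|H|^p\int\frac{|u|^p}{d^p}\,dx,
\qquad
N(u)=\int d^{-q+\frac{q-p}{p}n}\,|u|^q\,dx .
$$

Condition (C) of Barbatis, Filippas and Tertikas [2] says that $-\Delta_p d^{\frac{p-k}{p-1}}\ge0$ weakly in $U$. Since $|\nabla d|=1$ a.e. in $U$, it reads
$$
\int d^{1-k}\,\nabla d\cdot\nabla\varphi\,dx\ge0
\qquad\text{for all }\varphi\in C_c^\infty(U)\text{ with }H\varphi\ge0. \tag{C}
$$
It implies Hardy's inequality $I(u)\ge0$. The main theorem of [4] improves this as follows.

**Theorem A** (Filippas–Maz'ya–Tertikas [4, Theorem 1.1]). *Let $p\ge2$, let $\Omega$ be a bounded domain, and let $K$ be a compact embedded $C^2$ manifold of codimension $k$ without boundary. Assume $K=\partial\Omega$ if $k=1$, and $K\cap\overline\Omega\neq\emptyset$ if $k>1$. Let $U=\Omega\setminus K$.*

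*(i) If (C) holds, then $I(u)\ge c\,N(u)^{p/q}$ for all $u\in C_c^\infty(U)$, with $c=c(\Omega,K)>0$.*

*(ii) Without (C), one has $I(u)+M\int|u|^p\,dx\ge c\,N(u)^{p/q}$ for all $u\in C_c^\infty(U)$, with $c=c(n,k,p,q)>0$ and $M=M(\Omega,K)$.*

### Previous work

Maz'ya [8] proved the inequality for $p=2$ and affine $K$.

The proof in [4] is the only proof of the whole of Theorem A that I know. It starts from weighted $L^1$ Sobolev inequalities with boundary terms on tubular neighbourhoods of $K$, and passes to $L^p$ by substitution and interpolation. The boundary terms are controlled by a critical trace inequality. The cases $p>k$ and $p<k$ are treated separately, and the estimates near $K$ and away from $K$ are then glued together.

Frank and Loss [6] found a different argument for $k=1$, $q=p^*$ and $p\geq 2$. It uses a one-dimensional inequality, the Gagliardo–Nirenberg product lemma and averaging over directions. It applies to Davies' mean distance on any domain, and it gives (i) with a domain-independent constant when $\Omega$ is convex.

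Banerjee, Kijaczko and Sahu [1] recently extended the Frank–Loss theorem to $1<p<2$. They also treated affine $K$ in that range, using weighted $L^1$ Sobolev inequalities. The results of [1] and [6] do not cover the general condition (C), curved $K$ of higher codimension, or part (ii).

For a $C^2$ domain and $K=\partial\Omega$, condition (C) is equivalent to nonnegative mean curvature (see Lewis–Li–Li [7] and Psaradakis [9]). In [7] this is combined with Theorem A to obtain (i) on such domains, with a constant depending on $\Omega$.

### What is new

The main contribution is the proof, which gives the following stronger statement with no additional work.

**Theorem 1.** *There are constants $c,C>0$, depending only on $n,k,p,q$, such that the following hold for every nonempty closed $K$ and every open $U\subset\mathbb R^n\setminus K$.*

*(i) If (C) holds, then*
$$I(u)\ge c\,N(u)^{p/q}\qquad\text{for all }u\in C_c^\infty(U).$$

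*(ii) Suppose that for some $r>0$,*
$$
d\text{ is }C^2\quad\text{and}\quad|d\Delta d+1-k|\le d/r\qquad\text{in }U\cap\{d<r\}. \tag{R}
$$
*Then*
$$I(u)+Cr^{-p}\int|u|^p\,dx\ge c\,N(u)^{p/q}\qquad\text{for all }u\in C_c^\infty(U).$$

Every compact $C^2$ submanifold of codimension $k$ without boundary satisfies (R). This standard fact is also used in [4], and we prove it in Section 5. Thus **Theorem 1 contains Theorem A**.

To my knowledge, two further features are new outside the affine and convex cases.

- The constant in (i) is independent of $U$ and $K$, and no regularity or boundedness is assumed. In particular, one constant serves all mean convex domains.
- Both parts hold for $1<p<2$.

The only non-elementary inequality we use is Sobolev's:
$$
\|f\|_{L^{p^*}(\mathbb R^n)}\le C(n,p)\,\|\nabla f\|_{L^p(\mathbb R^n)}
\qquad\text{for compactly supported Lipschitz }f.
$$
The proof has no boundary terms, trace inequalities or weighted Sobolev inequalities. It treats all admissible $p,k,q$ at once.

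### The idea

Hardy's inequality follows by testing (C) with $\varphi=d^{k-p}|u|^p h$ for a suitable constant $h$. This is the vector field method of [2]. We instead take $h$ to be a bounded decreasing function of the scale-invariant quantity $d^{(n-p)/p}|u|$. Where this quantity is small, differentiating $h$ produces the integrand of $N(u)$ with a favourable sign. Where it is not small there is a loss, but Sobolev's inequality shows that the loss is of higher order when $N(u)$ is small. By homogeneity, that case suffices.

Cutting at a level fixed by the size of $u$ is in the spirit of Maz'ya's truncation method [8]. In part (ii) we absorb the curvature by a lower-order correction depending on $d$, a familiar device (compare [2, 3]).

## 2. An identity and a convexity lemma

From now on, $c$ and $C$ denote positive constants depending only on $n,k,p,q$. They may change from line to line. Put $\kappa=|H|^{p-2}H\neq0$.

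Replacing $u$ by $|u|$, we assume that $u\ge0$ is Lipschitz, compactly supported in $U$, and not identically zero. Almost everywhere on $\{u>0\}$ define
$$
\xi=\frac{d\,\nabla u}{u},\qquad z=\xi\cdot\nabla d-H,\qquad
W=\big(d^{\frac{n-p}{p}}u\big)^{q-p},\qquad \theta=\frac{W}{1+W}\in(0,1).
$$
For a function $f$ on this set, write
$$
Df=d\,\nabla d\cdot\nabla f,\qquad \langle f\rangle=\int_{\{u>0\}}f\,\frac{u^p}{d^p}\,dx .
$$
Then
$$
I(u)=\big\langle|\xi|^p-|H|^p\big\rangle,\qquad N(u)=\langle W\rangle,\qquad \int u^p\,dx=\langle d^p\rangle .
$$
Since $\nabla\theta=\theta(1-\theta)\nabla W/W$, we have
$$
d\,\nabla\theta=(q-p)\,\theta(1-\theta)\Big(\xi+\frac{n-p}{p}\nabla d\Big),
\qquad
D\theta=(q-p)\,\theta(1-\theta)\Big(z+\frac{n-k}{p}\Big). \tag{1}
$$

Let $h$ be a smooth function of $(d,\theta)\in(0,\infty)\times[0,1]$, and put $\varphi=d^{k-p}u^ph$. The product rule gives
$$d^{1-k}\nabla d\cdot\nabla\varphi=(pzh+Dh)\,\frac{u^p}{d^p}.$$
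Hence
$$
I(u)=\langle Q[h]\rangle+\int d^{1-k}\,\nabla d\cdot\nabla\varphi\,dx,
\qquad\text{where}\quad Q[h]:=|\xi|^p-|H|^p-pzh-Dh. \tag{2}
$$

The zeros of $u$ cause no difficulty. Both $\varphi$ and $u\theta$, extended by zero, are $C^1$ functions of $(d,u)\in(0,\infty)\times[0,\infty)$. So they are Lipschitz with compact support in $U$, and their gradients vanish a.e. on $\{u=0\}$. By mollification, (C) extends to compactly supported Lipschitz test functions.

The classical multiplier $h=\kappa$ gives
$$
R:=Q[\kappa]=|\xi|^p-|H|^p-p\kappa z .
$$
We need the following form of a standard convexity estimate (compare [1, 2]).

**Lemma 2.** *We have $R\ge0$ and*
$$
1+|\xi|^p\le C(1+R),\qquad\quad t|z|\le\tfrac14R+Ct^2\quad\text{for }0\le t\le L:=q(1+|\kappa|). \tag{3}
$$

*Proof.* This is a statement about a vector $\xi\in\mathbb R^n$ and a unit vector $e=\nabla d$. By rotation we may fix $e$. Put $b=\xi-He$, so that $z=b\cdot e$.

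The quantity $R$ is the first-order Taylor remainder of the strictly convex function $|\cdot|^p$ at $He$. Thus $R>0$ for $b\ne0$. Since $R/|\xi|^p\to1$ as $|\xi|\to\infty$, there is $b_0=b_0(k,p,q)$ such that
$$R\ge\max\{\tfrac12|\xi|^p,\,4L|b|\}\qquad\text{for }|b|>b_0.$$
This gives (3) for $|b|>b_0$.

For $|b|\le b_0$ the first inequality is trivial. The Hessian of $|\cdot|^p$ at $He\neq0$ is positive definite, so Taylor's formula and compactness give $R\ge c|b|^2$ on this ball. Therefore $t|z|\le t|b|\le\frac14R+t^2/c$. ∎

## 3. Proof of Theorem 1(i)

**Step 1: the multiplier.** Take
$$
h_0=\kappa-|\kappa|\,\theta .
$$
By (1),
$$
Q[h_0]=R+|\kappa|\,(pz\theta+D\theta)\ \ge\ R+a\,\theta(1-\theta)-q|\kappa|\,\theta|z|,
\qquad a:=|\kappa|\,\frac{(q-p)(n-k)}{p}>0 .
$$
As in [4], it is the positivity of $(q-p)(n-k)$ that matters here.

The second inequality in (3), with $t=q|\kappa|\theta$, gives
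$$Q[h_0]\ge\tfrac34R+a\theta-C\theta^2.$$
The first gives
$$\tfrac12R+a\theta\ \ge\ \theta\big(\tfrac12R+a\big)\ \ge\ c\,\theta(1+|\xi|^p).$$
So there are constants $c_0\in(0,\frac12]$ and $C_0>0$, depending only on $n,k,p,q$, such that
$$
Q[h_0]\ge\tfrac14R+G,\qquad\text{where}\quad G:=c_0\,\theta\,(1+|\xi|^p)-C_0\,\theta^2 . \tag{4}
$$

**Step 2: Sobolev's inequality.** Like (4), the next lemma uses neither (C) nor (R).

**Lemma 3.** *There is $\delta=\delta(n,k,p,q)>0$ such that $\langle G\rangle\ge c_0\delta/2$ whenever $N(u)=\delta$.*

*Proof.* Let $\langle W\rangle=\delta$, with $\delta$ to be chosen, and put
$$J=\langle\theta(1+|\xi|^p)\rangle,\qquad T=\langle\theta W\rangle.$$
Since $\theta\le1$, $W=\theta+\theta W$ and $\theta\le W$, we have respectively
$$
T\le\delta,\qquad J\ge\delta-T,\qquad\langle G\rangle\ge c_0J-C_0T. \tag{5}
$$

By (1), $|\nabla(u\theta)|\le C\theta(1+|\xi|)\,u/d$, and so $\int|\nabla(u\theta)|^p\,dx\le CJ$. Let $m=\frac{p^*-p}{q-p}\ge1$, so that $W^m=d^pu^{p^*-p}$. Sobolev's inequality for $u\theta$ gives
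$$
\langle\theta^{p^*}W^m\rangle=\int(u\theta)^{p^*}dx\le CJ^{p^*/p}.
$$
Fix $\varepsilon=\dfrac{c_0}{4(c_0+C_0)}$. Where $\theta\le\varepsilon$, we have $\theta W\le\varepsilon W$. Where $\theta>\varepsilon$, we also have $W>\varepsilon$, so $\theta W\le\varepsilon^{1-m-p^*}\theta^{p^*}W^m$. Hence
$$
T\le\varepsilon\delta+CJ^{p^*/p}. \tag{6}
$$

If $c_0J\ge(C_0+1)\delta$, then (5) gives $\langle G\rangle\ge\delta$, which suffices.

Otherwise (6) gives $T\le\varepsilon\delta+C\delta^{p^*/p}$. Since $p^*>p$, we can fix $\delta=\delta(n,k,p,q)$ so small that the right side is at most $2\varepsilon\delta$. Then (5) yields
$$
\langle G\rangle\ge c_0\delta-(c_0+C_0)T\ge c_0\delta/2. \qquad∎
$$

**Step 3: conclusion.** Both sides of the desired inequality are homogeneous of degree $p$ in $u$. So we may normalize $u$ at the outset to have $N(u)=\delta$.

Since $0<\theta<1$, the multiplier $h_0$ has the sign of $H$. By (C), the last integral in (2) is therefore nonnegative for $h=h_0$. Now (4) and Lemma 3 give
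$$
I(u)\ \ge\ \langle Q[h_0]\rangle\ \ge\ \langle G\rangle\ \ge\ \tfrac12c_0\delta\ =\ \tfrac12c_0\,\delta^{1-p/q}\,N(u)^{p/q}. \qquad∎
$$

## 4. Proof of Theorem 1(ii)

Under a dilation of space by $\lambda$, the parameter $r$ becomes $\lambda r$, and each of $I(u)$, $r^{-p}\int u^p\,dx$ and $N(u)^{p/q}$ is multiplied by $\lambda^{n-p}$. So we may assume $r=1$, and then $N(u)=\delta$.

Put $B=2|\kappa|+2$. Let $\rho\in(0,\frac1{2B}]$ be a constant, fixed below. Choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\rho]$ and $\chi=0$ on $[2\rho,\infty)$. We use the multiplier
$$
h=\chi(d)\,(h_0-Bd).
$$
It satisfies $|h|\le2|\kappa|+1=B-1$, and it vanishes for $d\ge\frac12$.

By (R), on the support of $\varphi$ we have
$$\big|\operatorname{div}(d^{1-k}\nabla d)\big|=d^{-k}\,|d\Delta d+1-k|\le d^{1-k}.$$
Integrating by parts in (2), we obtain
$$
I(u)\ge\big\langle Q[h]-d\,|h|\big\rangle. \tag{7}
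$$
We now bound the integrand pointwise.

*Where $d<\rho$,* we have $Q[h]=Q[h_0]+pBd\,z+Bd$. Apply (4), and then (3) with $t=pBd\le L$:
$$
Q[h]-d\,|h|\ \ge\ G+\tfrac14R-pBd\,|z|+d\ \ge\ G+d-Cd^2 .
$$
This $C$ does not depend on $\rho$. Fix $\rho=\min\{\frac1{2B},\frac1C\}$. The right side is then at least $G$.

*Where $d\ge\rho$,* we use only that $|h|+d\,|h|\le C$ and, by (1), that $|Dh|\le C(1+|\xi|)$. Since $p>1$ and $c_0\le\frac12$,
$$
Q[h]-d\,|h|\ \ge\ |\xi|^p-C(1+|\xi|)\ \ge\ \tfrac12(1+|\xi|^p)-C\ \ge\ G-C\rho^{-p}d^p .
$$

Thus $Q[h]-d\,|h|\ge G-Cd^p$ in both regions. By (7) and Lemma 3,
$$
I(u)+C\int u^p\,dx\ \ge\ \langle G\rangle\ \ge\ \tfrac12c_0\,\delta^{1-p/q}\,N(u)^{p/q}. \qquad∎
$$

## 5. Compact $C^2$ manifolds satisfy (R)

Let $K$ be a compact embedded $C^2$ manifold of codimension $k$ without boundary. By the tubular neighbourhood theorem (see [5] for the $C^2$ case), there is $r_0>0$ such that the nearest-point projection $\pi$ onto $K$ is well defined and $C^1$ on $\{d<2r_0\}$.

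Let $P(x)$ be the orthogonal projection onto the normal space of $K$ at $\pi(x)$, and put $X(x)=x-\pi(x)$. Both are $C^1$, and $|X|=d$. The vector $X$ is normal to $K$ at $\pi(x)$, while the Jacobian matrix $\pi'$ takes values in the tangent space there. So
$$PX=X,\qquad P\pi'=0.$$
It follows that $\nabla(d^2/2)=(\mathrm{Id}-\pi')^{\mathsf T}X=X$. In particular, $d$ is $C^2$ on $\{0<d<2r_0\}$.

Differentiating $X=PX$ gives, uniformly on the compact set $\{d\le r_0\}$,
$$
X'=P\,(\mathrm{Id}-\pi')+O(|X|)=P+O(d).
$$
Taking traces, we get $1+d\Delta d=\operatorname{div}X=k+O(d)$ for $0<d\le r_0$. Hence (R) holds for some $r=r(K)>0$.

Applying Theorem 1 with $U=\Omega\setminus K$ now proves both parts of Theorem A, with $c=c(n,k,p,q)$ in each part and $M=C(n,k,p,q)\,r(K)^{-p}$. ∎

## References

[1] A. Banerjee, M. Kijaczko, V. Sahu, *Hardy–Sobolev–Maz'ya inequalities for $1<p<2$*, arXiv:2610.22540 (2026).

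[2] G. Barbatis, S. Filippas, A. Tertikas, *A unified approach to improved $L^p$ Hardy inequalities with best constants*, Trans. Amer. Math. Soc. 356 (2004), 2169–2196.

[3] H. Brezis, M. Marcus, *Hardy's inequalities revisited*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 217–237.

[4] S. Filippas, V. Maz'ya, A. Tertikas, *Critical Hardy–Sobolev inequalities*, J. Math. Pures Appl. 87 (2007), 37–56; arXiv:math/0611484.

[5] R. L. Foote, *Regularity of the distance function*, Proc. Amer. Math. Soc. 92 (1984), 153–155.

[6] R. L. Frank, M. Loss, *Hardy–Sobolev–Maz'ya inequalities for arbitrary domains*, J. Math. Pures Appl. 97 (2012), 39–54; arXiv:1102.4394.

[7] R. T. Lewis, J. Li, Y. Y. Li, *A geometric characterization of a sharp Hardy inequality*, J. Funct. Anal. 262 (2012), 3159–3185; arXiv:1103.5429.

[8] V. G. Maz'ya, *Sobolev Spaces*, Springer, Berlin, 1985.

[9] G. Psaradakis, *$L^1$ Hardy inequalities with weights*, J. Geom. Anal. 23 (2013), 1703–1728.
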